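\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Lb}{\mathbb L}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Cb}{\mathbb C}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\Cont}{\mathrm{Cont}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\begin{document}
\title{Power-rate convergence of the random walk frontier\\ in natural parametrization and in H\"older norm}
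\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the frontier of a symmetric finite-range planar random walk with isotropic covariance, parametrized by length, converges at a power rate to the Brownian frontier parametrized by Minkowski content. A power rate also holds in every H\"older norm of exponent below $3/4$, and convergence fails at $3/4$. Along the way we obtain a power rate for the occupation measure of any local pattern on the frontier.
\end{abstract}

\section{Introduction}
The outer boundary, or \emph{frontier}, of planar Brownian motion is a classical random fractal. Mandelbrot \cite{M82} predicted that it has dimension $4/3$. Lawler \cite{L96} expressed the dimension through a disconnection exponent, which was computed by Lawler, Schramm and Werner \cite{LSW01,LSW02}. The frontier is now known to be a form of $\mathrm{SLE}_{8/3}$ \cite{LSW03,Q21}, and Lawler and Rezaei \cite{LR15} showed that such curves have a \emph{natural parametrization} by Minkowski content.

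Convergence of a lattice curve in natural parametrization is known for loop-erased random walk \cite{LV21} and for percolation interfaces \cite{HLS22}, among other models. For the random walk frontier, convergence in the Hausdorff metric was proved in \cite{VCL16}. The strongest result known to us is due to Gao, Li, Liu, Liu and Shiraishi \cite[Theorem 1.1]{GLLLS25}. Building on work on cut points \cite{HLLS22,GLPS23}, they obtain convergence in natural parametrization for simple random walk on $\Zb^2$. They have a power rate for the number of frontier points in a fixed box, but they pass to curves by compactness, which gives no rate.

We strengthen their theorem in three ways. We prove a power rate for the parametrized curve. We upgrade the topology to H\"older norms, up to the optimal exponent. And we treat all symmetric finite-range walks with isotropic covariance. For power rates of other lattice curves, without natural parametrization, see \cite{BR24}. Our results on curves and on measures are stated in Sections~\ref{s:curves} and~\ref{s:measures}.

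\subsection{Convergence of the parametrized frontier}\label{s:curves}
For a compact set $K\subset\Cb$, let $\Ext(K)$ be the unbounded component of $\Cb\setminus K$, and let $\fr(K)=\partial\Ext(K)$. Write $K^\eps$ for the closed $\eps$-neighborhood of $K$, and
\[
\Cont(K)=\lim_{\eps\to0}\eps^{-2/3}\Area(K^\eps)
\]
when the limit exists. If $K$ is the trace of a non-constant curve, a conformal map $\varphi:\{|z|>1\}\to\Ext(K)$ fixing $\infty$ extends continuously to the unit circle \cite[Chapter 2]{P92}. We call $\theta\mapsto\varphi(e^{i\theta})$, $0\le\theta\le2\pi$, the \emph{contour} of $K$. It is \emph{rooted} at a point $a\in K$ of maximal modulus if the preimage of the ray $\{ta:t>1\}$ lands at $1$. For polygonal $K$, the contour is the usual counterclockwise walk around the unbounded face.

Let $W$ be a planar Brownian motion from $0$ and let $T$ be its exit time from the unit disk. Let $\Gamma$ be the contour of $W[0,T]$ rooted at $W(T)$, and let $\wt\gamma$ be its reparametrization with $\Cont(\wt\gamma[0,t])=t$.

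Let $S$ be a random walk from $0$ on a planar lattice $\Lb$, linearly interpolated. We assume that the step law is symmetric, that its support is finite and generates $\Lb$, and that its covariance matrix is $vI$ for some $v>0$. The last condition can always be arranged by a linear map. We choose units so that steps have length at most $1$. For real $N\ge2$, let $T_N$ be the first integer time with $|S|\ge N$, and put $\Kc_N=S[0,T_N]$. Let $\sigma_N:[0,L_N]\to\Cb$ be the contour of $\Kc_N$ rooted at $S(T_N)$, run at unit speed. Given $c_*>0$, set
\[
\gamma_N(t)=N^{-1}\sigma_N(N^{4/3}t/c_*),\qquad 0\le t\le c_*N^{-4/3}L_N .
\]

Write $t_\gamma$ for the duration of a curve $\gamma$. The metric used in \cite{GLLLS25} is
\[
\rho(\gamma,\gamma')=\inf_\vartheta\Big[\sup_t|\vartheta(t)-t|+\sup_t|\gamma'(\vartheta(t))-\gamma(t)|\Big],
\]
where $\vartheta$ ranges over increasing homeomorphisms $[0,t_\gamma]\to[0,t_{\gamma'}]$. We extend curves to $[0,\infty)$ by keeping them at their endpoints, and put
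\[
\|\gamma\|_\beta=\sup_t|\gamma(t)|+\sup_{s<t}\frac{|\gamma(t)-\gamma(s)|}{(t-s)^\beta}.
\]

\begin{thm}\label{t:main}
There are $c_*,u,C>0$, depending only on the step law, and for each $N\ge2$ a coupling of $S$ and $W$, such that
\begin{equation}\label{e:rate}
\Pb\big(\rho(\gamma_N,\wt\gamma)>N^{-u}\big)\le CN^{-u}.
\end{equation}
For all $0<\beta<3/4$ and $p\ge1$ there are $u',C'>0$ such that, in the same coupling,
\begin{equation}\label{e:holder}
\Eb\big[\rho(\gamma_N,\wt\gamma)^p+\|\gamma_N-\wt\gamma\|_\beta^p\big]\le C'N^{-u'}.
\end{equation}
On the other hand, $\|\gamma_N-\wt\gamma\|_{3/4}\ge(4\pi)^{-3/4}$ almost surely in every coupling.
\end{thm}

The coupling is a standard strong approximation, so the frontier converges jointly with the walk. By \eqref{e:holder}, every moment of $N^{-4/3}L_N$ converges at a power rate. We do not obtain an explicit value of $u$.

The H\"older estimate rests on a modulus of continuity which is uniform in $N$. Let $\varpi(t)=t^{3/4}(\log(e+1/t))^{1/4}$.

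\begin{thm}\label{t:modulus}
There are $c,C>0$ such that for all $N\ge2$ and $\lambda>0$,
\[
\Pb\Big(\sup_{s<t}\frac{|\gamma_N(t)-\gamma_N(s)|}{\varpi(t-s)}>\lambda\Big)\le Ce^{-c\lambda^4}.
\]
The same bound holds for $\wt\gamma$.
\end{thm}

Holden and Yuan \cite{HY22} proved this bound for two-sided whole-plane $\mathrm{SLE}_{8/3}$ on bounded time intervals, and showed that $\varpi$ is its exact modulus. They also pointed out that a discrete version of such a bound improves the topology of convergence.

\subsection{Convergence of local statistics}\label{s:measures}
Let $\Dc_s$ be the open disk of radius $e^s$ about $0$. An \emph{observable of scale} $s\in\{1,2,\dots\}$ is a bounded function $F\ge0$ of the trace $K$ of a finite lattice path with two properties. It depends only on $K\cap\Dc_s$ and $\Ext(K)\cap\Dc_s$, and it vanishes unless $\fr(K)$ meets $\Dc_{s-1}$. Put
\[
F_x=F(\Kc_N-x),\qquad \nu^F_N=N^{-4/3}\sum_{x\in\Lb}F_x\,\delta_{x/N}.
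\]
Let $\nu$ be the occupation measure of $\wt\gamma$ on $[0,t_{\wt\gamma}]$, that is, the Minkowski content measure of the frontier. Let $d_{BL}$ be the bounded Lipschitz distance.

\begin{thm}\label{t:measure}
For every observable $F$ there are $c_F\ge0$ and $u,C>0$ such that, in the coupling of Theorem~\ref{t:main},
$\Pb\big(d_{BL}(\nu_N^F,c_F\nu)>N^{-u}\big)\le CN^{-u}$.
\end{thm}

For simple random walk and $F=\mathbf 1\{0\in\fr(K)\}$, this is a quantitative form of \cite[Theorem 1.2]{GLLLS25}. Remark~\ref{r:constant} compares the normalizing constants.

As in \cite{GPS13,GLPS23,GLLLS25}, we compare a microscopic count with a mesoscopic one by showing that arms forget how they started. We prove the loss of memory by exchanging two independent configurations at a common regeneration scale. The resulting one-point estimate allows an arbitrary bounded weight depending on the distant part of the path. A leave-one-out argument, in the spirit of Stein's method, then replaces the sharp two-point estimates. The convergence results of \cite{GLLLS25} are not used.

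\subsection{Organization of the paper}
Section~\ref{s:prelim} fixes notation and lists the known results that we need. Section~\ref{s:arms} proves the one-point estimate. Section~\ref{s:length} uses it to compare the length of every arc of $\sigma_N$ with the area of its neighborhood. We prove \eqref{e:rate} in Section~\ref{s:natural}, and complete the three theorems in Section~\ref{s:regularity}. The appendices contain the proofs of the a priori estimates.

\section{Notation and preliminaries}\label{s:prelim}
\subsection{Notation}
\paragraph{Conventions.} We write $\alpha=2/3$. The positive constants $c,C,u$ may change from line to line. They depend only on the step law and on parameters that have been fixed, as do the constants in $\asymp$ and $O(\cdot)$. We may assume that $N$ is large. An event holds \emph{with high probability} (w.h.p.) if it fails with probability at most $CN^{-u}$. It holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(N^{-A})$ for every $A$.

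\paragraph{Sets.} $D(x,r)$ is the open disk and $\Bc_s=\Dc_s\cap\Lb$. The set $\partial\Bc_s$ consists of the lattice points outside $\Bc_s$ that can be reached from $\Bc_s$ in one step. A compact set $K$ \emph{surrounds} $A$ if $A\cap\Ext(K)=\emptyset$. It is \emph{$s$-open} if it does not surround $\ol\Dc_s$. A compact subset of an $s$-open set is $t$-open for all $t\ge s$. We say that $K$ is \emph{$(\delta,r)$-connected} if any two of its points at distance at most $\delta$ are joined by a path in $K$ of diameter at most $r$.

\paragraph{Paths.} The \emph{weight} of a lattice path is the product of its step probabilities. It is invariant under reversal. Intersections always refer to polygonal traces. We write $\tau_s$ for the first integer time at which a walk is outside $\Bc_s$.

\subsection{Preliminaries}
\paragraph{Random walk estimates.} We use the invariance principle, the Harnack inequality and the following standard facts; see \cite{LL10}.
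\begin{itemize}
\item[(R1)] There is $u_0>0$ such that, for $1\le r\le R$, a walk run until it has crossed the annulus between radii $r$ and $R$ about $x$, in either direction, fails to surround $\ol D(x,r)$ with probability at most $C(r/R)^{u_0}$.
\item[(R2)] The total weight of the paths from $x$ to $y$ inside a disk of radius $R$ is at most $C\log(2+R/(1+|x-y|))$.
\item[(R3)] $\sum_{y\in\Bc_s}\Pb^y(\text{no return to $\Bc_s$ before }\tau_{s+1})\le C$.
\item[(R4)] Consider the $\delta R$-neighborhood of a curve of length at most $R/\delta$ from $x\in\Lb$ to $y\in\Lb$, where $R\ge R_0(\delta)$. The walk from $x$ follows the curve within this neighborhood with probability at least $c(\delta)$. The paths from $x$ to $y$ in the neighborhood have total weight at least $c(\delta)$.
\end{itemize}

\paragraph{Brownian exponents and content.} Start independent Brownian motions on the unit circle and stop them at radius $e^k$. Let $\wt q(k)$ be the supremum, over the starting points, of the probability that the union of two of them is $0$-open. Let $\wt q_4(k)$ be the same supremum for the event that the union of two of them misses the union of two others. By \cite{L96,LSW01,LSW02},
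\begin{equation}\label{e:exponents}
\wt q(k)=e^{-(2/3+o(1))k},\qquad \wt q_4(k)=e^{-(35/12+o(1))k}.
\end{equation}
The existence of $\wt\gamma$ follows from the $\mathrm{SLE}_{8/3}$ description \cite{LSW03,Q21} and \cite[Theorem 1.1]{LR15}; see \cite[Section 1.1]{GLLLS25}. We use only the following part of this fact, and recover the rest in Section~\ref{s:natural}. Almost surely,
\begin{equation}\label{e:positive}
\liminf_{\eps\to0}\eps^{-\alpha}\Area(\Gamma(I)^\eps)>0\quad\text{for every interval $I$ of positive length.}
\end{equation}
We also use Kneser's inequality \cite{Kn51}: for compact $K$ and $t\ge1$,
\begin{equation}\label{e:kneser}
\Area(K^{t\eps})\le t^2\Area(K^\eps).
\end{equation}

\paragraph{Coupling.} By the multidimensional Koml\'os--Major--Tusn\'ady theorem \cite{Z98}, we can couple $S$ and $W$ so that w.h.p.
\begin{equation}\label{e:kmt}
\sup_{t\le N}|N^{-1}S(N^2t/v)-W(t)|\le N^{-3/4}.
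\end{equation}
This is the coupling in Theorem~\ref{t:main}.

\paragraph{Crosscuts.} For $K$ and $\varphi$ as in Section~\ref{s:curves}, put $\Psi(\zeta)=\varphi(e^{i\zeta})$ for $\operatorname{Im}\zeta\le0$. On the open half-plane, $\Psi$ is the universal covering of $\Ext(K)$. A path in $\Ext(K)$ ending at a point of $K$ lifts to a path ending at a real point \cite[Proposition 2.14]{P92}.

\begin{lemma}\label{l:crosscut}
Let $\eta$ be a path in the open lower half-plane with real endpoints $a\le b$. Suppose that a closed disk $D$ contains $\Psi(\eta)$, and also contains a path in $K$ from $\Psi(a)$ to $\Psi(b)$. Then $\Psi([a,b])\subset D$.
\end{lemma}
\begin{proof}
We may assume that $a<b$ and that $\eta$ is simple, so that $\eta\cup[a,b]$ bounds a Jordan domain $\Omega$. Adding and subtracting the given path, we write $\Psi(\partial\Omega)$ as a loop in $K$ plus a loop in $D$. Neither loop winds around a point $w\in\Ext(K)\setminus D$, so $w\notin\Psi(\Omega)$ by the argument principle. Hence $\Psi(\Omega)\subset D$, and we take closures.
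\end{proof}

\section{One-point estimates for the random walk frontier}\label{s:arms}
Section~\ref{s:sep} states the separation estimates and Section~\ref{s:gates} constructs regeneration scales. The main estimate is in Section~\ref{s:ratio}. The scales $s,j,t,n$ are integers at least $s_0$, a large constant which we increase finitely many times.

\subsection{Separation}\label{s:sep}
Let $S^1,S^2$ be independent walks, called \emph{arms}, started on $\partial\Bc_s$. Put $K_t=S^1[0,\tau_t]\cup S^2[0,\tau_t]$. The points $S^i(\tau_t)$ are the \emph{tips} of $K_t$, and the pair of paths $S^i[\tau_j,\tau_{j+1}]$ is \emph{layer} $j$. Let $q(s,n)$ be the maximum, over the starting points, of $\Pb(K_n\text{ is $s$-open})$. By the Markov property, $q(s,n)\le q(s,t)q(t,n)$. Define
\[
A_t=\{x\in\partial\Bc_t:|\arg x|\le\tfrac1{10}\},\qquad H_t=\{\operatorname{Re}z\ge\tfrac45e^t\},\qquad Q_t=H_t\cap\ol D(0,e^t+1).
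\]
We use four notions.
\begin{itemize}
\item $K_t$ is \emph{$\delta$-separated} if its union with the closed disks of radius $\delta e^t$ about its tips is $s$-open.
\item $K_t$ is \emph{good} if its tips are in $A_t$ and $K_t\cup Q_t$ is $s$-open.
\item Two paths started in $A_t$, with union $K'$, are a \emph{good continuation} from $t$ if $\ol\Dc_t\setminus Q_t\subset\Ext(K'\cup Q_t)$.
\item Layer $j$ is \emph{regular} if its two paths start in $A_j$, end in $A_{j+1}$, stay in $H_j$ and intersect.
\end{itemize}
Let $q^*(t,n)$ be the minimum, over starting points in $A_t$, of the probability that two walks stopped at $\tau_n$ are a good continuation from $t$.

If the tips are in $A_t$, then $K_t\subset\Dc_t\cup Q_t$, so $K_t$ misses the arc $\partial\Dc_t\setminus Q_t$. When $K_t$ is good, $\ol\Dc_s$ is joined to this arc in $\ol\Dc_t\setminus(K_t\cup Q_t)$. When $K'$ is a good continuation, the arc is joined to $\infty$ outside $\Dc_t\cup Q_t\cup K'$. Therefore
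\begin{equation}\label{e:glue}
\text{a good $K_t$ followed by a good continuation is $s$-open.}
\end{equation}
A regular layer misses the negative real axis, which joins the arcs at consecutive scales. So a good $K_t$ followed by a regular layer is good. Likewise, a regular layer followed by a good continuation is a good continuation.

The next two statements are proved in Appendix~\ref{a:sep}, following the separation scheme of Kesten \cite{K87} and Lawler \cite{L96}. For simple random walk, see also \cite{LP00}.

\begin{lemma}\label{l:steer}
Let $\delta$ be small and $t\ge\max(s,t_0(\delta))$, and condition on the arms up to $\tau_t$. If $K_t$ is not $\delta$-separated, then $K_{t+1}$ is $s$-open with probability at most $C\delta^{u_0}$. If $K_t$ is $\delta$-separated, then $K_{t+1}$ is good with probability at least $c(\delta)>0$.
\end{lemma}

\begin{prop}\label{p:sep}
Uniformly in $s_0\le s\le t\le n$,
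\[
q^*(s,n)\asymp q(s,n)\asymp q(s,t)q(t,n),\qquad q(s,s+1)\asymp1 .
\]
Moreover, $q(s,n)=e^{-(\alpha+o(1))(n-s)}$ as $n-s\to\infty$, uniformly in $s$.
\end{prop}

\subsection{Gates}\label{s:gates}
There are $c_0>0$ and probability measures $\lambda_{j+1}$ on $A_{j+1}^2$ such that, for all $\ol x\in A_j^2$ and $\ol y\in A_{j+1}^2$,
\begin{equation}\label{e:minor}
\Pb^{\ol x}(\text{layer $j$ is regular and ends at }\ol y)\ge c_0\lambda_{j+1}(\ol y).
\end{equation}
Indeed, with probability bounded below, the walks cross each other and reach $D(2e^j,e^j/10)$ without leaving $H_j\cap\Dc_{j+1}$. We then apply the Harnack inequality to the exit distribution of this set.

We now use Nummelin's splitting \cite{N78}. With independent extra randomness, \emph{mark} a regular layer from $\ol x$ to $\ol y$ with probability equal to the right side of \eqref{e:minor} divided by the left side. Let $\Fc_j$ be generated by the arms up to $\tau_j$ and the marks of the layers below $j$. Given $\Fc_j$ and the event that layer $j$ is marked, the tips of $K_{j+1}$ have law $\lambda_{j+1}$.

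We call $j$ a \emph{gate} if layers $j,\dots,j+4$ are marked. It is \emph{intact at} $n\ge j+5$ if layers $j+5,\dots,n-1$ avoid $\ol\Dc_{j+9/2}$. For several pairs of arms, a \emph{common} gate, or a common intact gate, is one that has the property for every pair.

\begin{lemma}\label{l:gates}
Consider $d\in\{1,2\}$ independent pairs of arms started on $\partial\Bc_s$. Let $\ell\ge0$ and $n\ge s+\ell+5$. The probability that $K_n$ is $s$-open for each pair, while no common gate in $[s,s+\ell]$ is intact at $n$, is at most $2e^{-u\ell}q(s,n)^d$.
\end{lemma}
\begin{proof}
Say that the system is open at $t$ if $K_t$ is $s$-open for each pair. By (R1), for $s\le j\le t$,
\begin{equation}\label{e:back}
\Pb(\text{open at $t+1$, and layer $t$ of some pair meets }\ol\Dc_j)\le Ce^{-u_0(t-j)}q(s,t)^d.
\end{equation}

\emph{Step 1: one block.} Let $h\ge5$ and let $k\ge4h$ be even. Let $E$ be the event in the lemma with $\ell=k/2$ and $n=s+k$. We claim that for $s\ge t_0(\delta)$,
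\begin{equation}\label{e:block}
\Pb(E)\le\big(C(\delta)h/k+C\delta^{u_0}+Ce^{-u_0h}\big)\,q(s,s+k)^d .
\end{equation}
For $s+h\le t\le s+k/2$, let $E_t$ be the event that each $K_t$ is $\delta$-separated and no common gate $j\le t-h$ is intact at $t$. Given $E_t$, require for each pair that $K_{t+1}$ be good, that $t+1$ be a gate, and that the rest up to $\tau_{s+k}$ be a good continuation from $t+6$. By Lemma~\ref{l:steer} and Proposition~\ref{p:sep}, this has conditional probability at least $c(\delta)q(t,s+k)^d$. By \eqref{e:glue} the outcome is open at $s+k$, and its first common gate intact at $s+k$ lies in $(t-h,t+1]$. So each outcome arises for at most $h+1$ values of $t$, and
\[
c(\delta)\sum_t\Pb(E_t)\,q(t,s+k)^d\le(h+1)\,q(s,s+k)^d .
\]
Choose $t$ with the smallest summand. Then $\Pb(E\cap E_t)$ is bounded by the first term of \eqref{e:block}. On $E\setminus E_t$ there are two possibilities. Some $K_t$ may fail to be $\delta$-separated, and Lemma~\ref{l:steer} gives the second term. Otherwise some layer $t'\ge t$ meets $\ol\Dc_{t-h+5}$, and summing \eqref{e:back} over $t'$ gives the third term. In both cases Proposition~\ref{p:sep} accounts for the remaining layers.

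\emph{Step 2: iteration.} Let $w(\ell)\le1$ be the supremum, over $s$, $n$ and the starting points, of the probability in the lemma divided by $q(s,n)^d$. Put $w(\ell)=1$ for $\ell<0$. Let $\ell>k$. On the event in the lemma, either $E$ occurs, or for some $i>k$ layer $s+i-1$ of some pair meets $\ol\Dc_{s+k/2+5}$. Restart the arms at scale $s+k$ in the first case, and at scale $s+i$ in the second. Choose $\delta$ small and increase $s_0$ to at least $t_0(\delta)$. Then choose $h$ and finally $k$ large. By \eqref{e:back}, \eqref{e:block} and Proposition~\ref{p:sep}, we can arrange that
\[
w(\ell)\le\tfrac14w(\ell-k)+C\sum_{i>k}e^{-u_0i/2}w(\ell-i),\qquad C\sum_{i>k}e^{-u_0i/4}\le\tfrac12 .
\]
Take $0<u\le u_0/4$ with $e^{uk}\le2$. Then $w(\ell)\le2e^{-u\ell}$ for $\ell\le k$, and hence for all $\ell$ by induction.
\end{proof}

An intact gate separates the topology inside it from the topology outside.

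\begin{lemma}\label{l:factor}
Let $K$ be the trace of two finite arms from a common point of $\Bc_{j-1}$. Suppose that layers $j,\dots,j+4$ are regular and that the arms avoid $\ol\Dc_{j+9/2}$ after $\tau_{j+5}$. Let $K^{\rm out}$ be their trace after $\tau_{j+3}$.
\begin{itemize}
\item[(a)] There is a set $U$, determined by the arms up to $\tau_{j+2}$, such that $\Ext(K)\cap\Dc_{j-1}$ equals $U$ if $-e^{j+9/2}\in\Ext(K^{\rm out})$, and is empty otherwise.
\item[(b)] The times at which the contour of $K$ is in $\Dc_{j-1}$ lie in one cyclic interval whose image is contained in $\ol\Dc_{j+2}$.
\end{itemize}
\end{lemma}
\begin{proof}
For $i\in\{j,j+4\}$, the circle $\partial\Dc_{i+1/2}$ meets $K$ only in layer $i$. Let $\Lambda_i$ be the component of $\partial\Dc_{i+1/2}\setminus K$ containing $-e^{i+1/2}$. Layer $i$ is connected, so we can close $\Lambda_i$ into a loop by a path in this layer. The path lies in the convex set $H_i$. Hence the loop winds around every point of $D(0,\frac45e^i)$, and it lies in $\ol D(0,e^{i+1}+1)$. A path avoiding $K$ can meet the loop only in $\Lambda_i$.

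A path from $\infty$ that avoids $K^{\rm out}$ must therefore hit $\Lambda_{j+4}$ before it enters $D(0,\frac45e^{j+4})$, and this disk contains $K\setminus K^{\rm out}$. So $\Lambda_{j+4}\subset\Ext(K)$ if and only if $-e^{j+9/2}\in\Ext(K^{\rm out})$. This is also equivalent to $\Lambda_j\subset\Ext(K)$, since the negative real axis joins the two arcs without meeting $K$.

Similarly, a path from $\Dc_{j-1}$ that avoids $K$ must hit $\Lambda_j$ before it leaves $D'=\ol D(0,e^{j+1}+1)$. Also $K\cap D'=K_{j+2}\cap D'$. Thus (a) holds with $U$ the set of points of $\Dc_{j-1}$ joined to $\Lambda_j$ in $D'\setminus K_{j+2}$.

For (b) we may assume that $\Lambda_j\subset\Ext(K)$. Then $\Lambda_j$ is a crosscut separating $\Ext(K)\cap\Dc_{j-1}$ from $\infty$. The times in question lie in the interval that it cuts off, and Lemma~\ref{l:crosscut} applies to this interval with $D=\ol\Dc_{j+2}$.
\end{proof}

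\subsection{Comparison of observables}\label{s:ratio}
Fix a half-open fundamental parallelogram $\Pi$ of $\Lb$ centered at $0$. Let $f(K)$ be the length, with multiplicity, of the part of the contour of $K$ in $\Pi$. For large $s_0$ this is an observable of scale $s_0$. We say that $x$ is \emph{$(s,n)$-screened} if the times at which $\sigma_N$ is in $D(x,e^s)$ lie in one cyclic interval whose image is contained in $D(x,e^n)$.

\begin{prop}\label{p:one}
Let $F\le1$ be an observable of scale $s\ge s_0$. There is a number $0\le\kappa(F)\le C/q(s_0,s)$ with the following properties. Let $n\ge s+20$ and $R=e^n$, and let $x\in\Lb$ satisfy $3R\le|x|\le N-3R$. Then, for every function $\Phi$ of $\Kc_N\setminus\ol D(x,2R)$ with $|\Phi|\le1$,
\begin{align}
\Eb[F_x]&\le Cq(s,n)\log(N/R),\label{e:first}\\
\big|\Eb[(F_x-\kappa(F)f_x)\Phi]\big|&\le Cq(s,n)e^{-u(n-s)}\log N,\label{e:ratio}\\
\Eb[f_x;\ x\text{ is not $(s,n)$-screened}]&\le Cq(s_0,n)e^{-u(n-s)}\log N.\label{e:screen}
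\end{align}
The constants depend only on the step law.
\end{prop}
\begin{proof}
\emph{Step 1: path decomposition.} An \emph{ending rule} $\mu$ assigns to each $\ol z\in(\partial\Bc_n)^2$ a measure on pairs of finite paths from $\ol z$. We require that its mass be at most $C$. We also require that, for $s\le j\le n$, the $j$-open pairs meeting $\ol\Dc_j$ have mass at most $Ce^{-u_0(n-j)}$.

Run two arms from $y\in\Bc_s$ up to $\tau_n$, and extend them by $\mu$. Let $K$ be the resulting trace. Define $\pi_\mu(F)$ as the sum over $y$ of the integral of
\begin{equation}\label{e:integrand}
F(K)\,\mathbf 1\{\text{the first arm never returns to }\Bc_s\}.
\end{equation}
Define $\pi_\mu(f)$ in the same way, with $s_0$ in place of $s$. By (R3) and Proposition~\ref{p:sep}, $\pi_\mu(F)\le Cq(s,n)$. This uses only the bound on the mass of $\mu$.

Now cut $S[0,T_N]$ at its first visit to $x+\Bc_s$, reverse the first part, and translate by $-x$. The two parts are arms. After $\tau_n$, the first runs inside $D(-x,N)$ to the point $-x$, and the second runs until it leaves this disk. By (R2), these endings have mass at most $C\log(N/R)$, which proves \eqref{e:first}. By (R1) and (R2), they form an ending rule after division by $\log N$. The function $\Phi$ depends only on the endings. Splitting it into positive and negative parts, we may assume $\Phi\ge0$ and absorb it into the rule. So there is an ending rule $\mu$ with
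\begin{equation}\label{e:decomp}
\Eb[F_x\Phi]=\pi_\mu(F)\log N,\qquad \Eb[f_x\Phi]=\pi_\mu(f)\log N.
\end{equation}

\emph{Step 2: exchange.} We claim that for any two ending rules,
\begin{equation}\label{e:det}
|\pi_\mu(F)\pi_{\mu'}(f)-\pi_{\mu'}(F)\pi_\mu(f)|\le Cq(s,n)q(s_0,n)e^{-u(n-s)}.
\end{equation}
Write $\pi_\mu(F)\pi_{\mu'}(f)$ as an integral over two independent pairs of arms with their endings. Let $\ell=\lfloor(n-s)/2\rfloor$. Call a gate $j\in[s+1,s+1+\ell]$ \emph{final} if it is intact at $n$ and the ending also avoids $\ol\Dc_{j+9/2}$.

First suppose that there is no common final gate. Then either no common gate in this range is intact at $n$, or one of the endings meets $\ol\Dc_{s+\ell+6}$. The initial parts, up to $\tau_{s+1}$, that allow a nonzero integrand have total weight at most $Cq(s_0,s)$. Apply Lemma~\ref{l:gates} from scale $s+1$ in the first case, and the definition of an ending rule in the second. The total contribution is at most the right side of \eqref{e:det}.

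Otherwise, let $j$ be the first common final gate. Given that $j$ is a common final gate, whether it is the first one is decided by $\Fc_j$. This is because everything after $\tau_{j}$ then automatically meets the avoidance conditions of the earlier gates. By Lemma~\ref{l:factor}(a), the integrand \eqref{e:integrand} is an $\Fc_{j+2}$-measurable quantity times $\mathbf 1\{-e^{j+9/2}\in\Ext(K^{\rm out})\}$. The same is true for $f$. Layer $j+2$ is marked, so the two pairs restart from $\lambda_{j+3}$, independently of each other and of $\Fc_{j+2}$.

The contribution of $j$ is therefore $I_j\,b_j(\mu)\,b_j(\mu')$, where $I_j$ does not depend on the ending rules. Here $b_j(\mu)$ refers to a pair started from $\lambda_{j+3}$ and ended by $\mu$. It is the mass of the event that layers $j+3$ and $j+4$ are marked, everything later avoids $\ol\Dc_{j+9/2}$, and $-e^{j+9/2}\in\Ext(K^{\rm out})$. This contribution is symmetric in $\mu$ and $\mu'$, so it cancels. This proves \eqref{e:det}.

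For a single pair, the same bound on the absence of a final gate holds with $d=1$. Together with Lemma~\ref{l:factor}(b), it gives \eqref{e:screen}.

\emph{Step 3: the constant.} Let $\pi_n$ correspond to the rule that stops both arms at $\tau_n$. Fix a path $\omega$ in the closed right half-plane which starts at $0$ and ends in $A_{s_0+1}$ on first leaving $\Bc_{s_0+1}$. Consider the two initial arms that together traverse $\omega$ inwards and then outwards. After any good continuation, the open left half of $\Dc_{s_0+1}$ lies in $\Ext(K)$. So $0\in\fr(K)$ and $f(K)\ge c$. By Proposition~\ref{p:sep},
\begin{equation}\label{e:lower}
\pi_n(f)\ge cq(s_0,n).
\end{equation}
Taking $\mu'$ to be the stopping rule in \eqref{e:det}, we get
\begin{equation}\label{e:almost}
\Big|\pi_\mu(F)-\frac{\pi_n(F)}{\pi_n(f)}\pi_\mu(f)\Big|\le Cq(s,n)e^{-u(n-s)}.
\end{equation}
By (R1), running the arms on to $\tau_{n+1}$ is an ending rule. For this rule, \eqref{e:lower} and \eqref{e:almost} show that consecutive ratios $\pi_n(F)/\pi_n(f)$ differ by at most $Ce^{-u(n-s)}/q(s_0,s)$. So the ratios converge, with the same error bound, to a limit $\kappa(F)\le C/q(s_0,s)$. Since $\pi_\mu(f)\le Cq(s_0,n)$, we may replace the ratio in \eqref{e:almost} by $\kappa(F)$. Now \eqref{e:decomp} gives \eqref{e:ratio}.
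\end{proof}

\section{Length and Minkowski content in the discrete}\label{s:length}
In this section we turn Proposition~\ref{p:one} into a law of large numbers, first for fixed regions and then for all arcs of the contour. We need two a priori estimates, proved in Appendices~\ref{a:cover} and~\ref{a:connect}.

\begin{lemma}\label{l:cover}
Fix $\eps>0$. W.o.p., for all $1\le m\le r$ and every disk $D$ of radius $r$, the set $\fr(\Kc_N)\cap D$ can be covered by $N^\eps(r/m)^{4/3}$ disks of radius $m$.
\end{lemma}

\begin{lemma}\label{l:connect}
For $1/N\le\delta\le1$, the set $N^{-1}\Kc_N$ is $(\delta,\delta^{1/8})$-connected with probability at least $1-C\delta^u$. The same holds for $W[0,T]$ and all $0<\delta\le1$.
\end{lemma}

Take $m=e^s$ in Lemma~\ref{l:cover}. For each $\eps>0$ it follows that w.o.p.
\begin{equation}\label{e:mass}
e^{-\alpha s}\sum_{x\in D}F_x\le N^\eps r^{4/3},\qquad \sum_{x\in D}f_x\le N^\eps r^{4/3},\qquad L_N\le N^{4/3+\eps},
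\end{equation}
for all observables $F\le1$ of scale $s\ge s_0$ and all disks $D$ of radius $r\ge e^s$. For $e^s\le R\le N$, call $x$ an \emph{$R$-bulk} point if $3R\le|x|\le N-3R$. The other points at which $F_x$ or $f_x$ can be nonzero are covered by $O(N/R)$ disks of radius $R$. So \eqref{e:mass} implies
\begin{equation}\label{e:bulk}
\sum_{x\text{ not $R$-bulk}}(e^{-\alpha s}F_x+f_x)\le CN^{4/3+\eps}(R/N)^{1/3}.
\end{equation}

\subsection{Fixed regions}
\begin{prop}\label{p:lln}
Fix $a\in(0,1)$. Let $F\le1$ be an observable of scale $s\ge s_0$ with $e^s\le N^{1-a}$, and let $V\subset\Lb$. Then w.h.p.
\[
e^{-\alpha s}\Big|\sum_{x\in V}(F_x-\kappa(F)f_x)\Big|\le N^{4/3-u}.
\]
The constants do not depend on $F$, $s$ or $V$.
\end{prop}
\begin{proof}
Let $b\in(0,a)$ and $\eps>0$ be small. Put $R=e^n\asymp N^{1-b}$, $\delta=4R/N$ and $r=2N\delta^{1/8}$. Note that $e^{-\alpha s}\kappa(F)\le N^{o(1)}$. By \eqref{e:bulk}, we may therefore assume that $V$ consists of $R$-bulk points. Set
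\[
Y_x=N^{-4/3}e^{-\alpha s}(F_x-\kappa(F)f_x),\qquad Z=\sum_{x\in V}Y_x .
\]
Let $G$ be the event that $N^{-1}\Kc_N$ is $(\delta,\delta^{1/8})$-connected and that $\sum_{x\in D}|Y_x|\le N^\eps(t/N)^{4/3}$ for every disk $D$ of radius $t\ge R$. The second condition holds w.o.p.

Fix $x$ and write $B=\ol D(x,2R)$. On $G$, the set $\Kc_N\cap B$ lies in a single component $K'$ of $\Kc_N\cap\ol D(x,r)$; take $K'=\emptyset$ if $\Kc_N\cap B$ is empty. The compact sets $\Kc_N$ and $K'\cup B$ have connected intersection $K'$. By Janiszewski's theorem \cite[Section 1.1]{P92}, a point separated from $\infty$ by neither set is not separated from $\infty$ by their union. Hence
\[
\Ext(\Kc_N)\setminus\ol D(x,r)=\Ext(\Kc_N\cup B)\setminus\ol D(x,r).
\]
So two traces in $G$ that agree outside $B$ have the same $Y_y$ whenever $|y-x|>2r$.

For each possible value of $\Kc_N\setminus B$, pick a trace in $G$ with that value, and let $Z^x$ be the value of $Z$ for this trace. Put $Z^x=0$ if there is no such trace. Then $Z^x$ is a function of $\Kc_N\setminus B$, and $|Z-Z^x|\le CN^\eps\delta^{1/6}$ on $G$. With $\psi(t)=\max(-1,\min(t,1))$, we obtain
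\begin{align*}
\Eb[Z\psi(Z);G]&\le\sum_{x\in V}\big|\Eb[Y_x\psi(Z^x)]\big|+\Eb\Big[\sum_{x\in V}|Y_x|;G^c\Big]+\Eb\Big[\sum_{x\in V}|Y_x|\,|Z-Z^x|;G\Big]\\
&\le N^{\alpha b-u(a-b)+o(1)}+CN^\eps\delta^u+CN^{2\eps}\delta^{1/6}.
\end{align*}
The first term comes from \eqref{e:ratio} and Proposition~\ref{p:sep}. The second comes from Lemma~\ref{l:connect}, since $\sum|Y_x|$ is at most $CN^\eps$ w.o.p.\ and is always bounded by a power of $N$. Choose $b$ and then $\eps$ so small that all three terms are negative powers of $N$. Since $Z\psi(Z)=\min(Z^2,|Z|)$, Markov's inequality finishes the proof.
\end{proof}

\subsection{Arcs of the contour}
For $m\ge1$, let $g^m(K)=\Area(\fr(K)^m\cap\Pi)$. This is an observable, bounded by $\Area(\Pi)\le1$, of a scale $s\ge s_0$ with $e^s\asymp m$. Put $\kappa_m=m^{-\alpha}\kappa(g^m)$. This number does not depend on $N$, and $\kappa_m\le Cm^{o(1)}$.

\begin{prop}\label{p:arcs}
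Fix $a\in(0,1)$ and let $1\le m\le N^{1-a}$. Then w.h.p., for all intervals $I\subset[0,L_N]$,
\[
\big|m^{-\alpha}\Area(\sigma_N(I)^m)-\kappa_m|I|\big|\le N^{4/3-u}.
\]
The constants do not depend on $m$.
\end{prop}
\begin{proof}
Tile the plane by congruent parallelograms $V$ of diameter $\asymp N^{1-b}$, each a union of sets $x+\Pi$ with $x\in\Lb$. Only $O(N^{2b})$ of them are relevant. For small $b\in(0,a)$, Proposition~\ref{p:lln} (with $a/2$) and a union bound give, w.h.p.,
\begin{equation}\label{e:tiles}
\sum_V\Big|\sum_{x\in V}(m^{-\alpha}g^m_x-\kappa_mf_x)\Big|\le N^{4/3-u}.
\end{equation}
Call $V$ \emph{split} if both $\sigma_N(I)$ and $\sigma_N([0,L_N]\setminus I)$ come within distance $m$ of it. If $V$ is not split, its contributions to $\Area(\sigma_N(I)^m)$ and to $|I|$ are either both zero, or equal to $\sum_{x\in V}g_x^m$ and $\sum_{x\in V}f_x$. If $V$ is split, they are at most these sums. By \eqref{e:tiles}, it suffices to bound the sum of $f_x$ over the split tiles by $N^{4/3-u}$, uniformly in $I$.

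Choose $e^s\asymp N^{1-b}$ larger than $m+\operatorname{diam}V$, and $R=e^n\asymp N^{1-b'}$ with $0<b'<b$. By \eqref{e:screen}, the sum of $f_x$ over the $R$-bulk points that are not $(s,n)$-screened has mean at most $N^{4/3+\alpha b'-u(b-b')+o(1)}$. For small $b'$, this sum is at most $N^{4/3-u}$ w.h.p. The points outside the bulk are handled by \eqref{e:bulk}. Neither bound involves $I$.

Finally, let $x$ be a screened point in a split tile. Its cyclic interval meets both $I$ and the complement of $I$, so it contains an endpoint $t$ of $I$. Hence $x\in D(\sigma_N(t),R)$. By \eqref{e:mass}, such points contribute at most $2N^\eps R^{4/3}$, and we take $\eps<b'$.
\end{proof}

\section{Rate of convergence in natural parametrization}\label{s:natural}
We first match the two contours as unparametrized curves. We then identify the speed and prove \eqref{e:rate}.

\subsection{Rate modulo reparametrization}
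Let $d_{Re}$ be defined like $\rho$, but without the term $\sup_t|\vartheta(t)-t|$. The next lemma is a quantitative version of the classical link between uniform local connectivity and convergence of boundary curves \cite[Section 2.2]{P92}.

\begin{lemma}\label{l:frechet}
Let $\delta$ be small and $r\ge22\delta$. Let $K,K'$ be $(22\delta,r)$-connected traces of non-constant curves, at Hausdorff distance at most $\delta$. Let $a\in K$ and $a'\in K'$ be points of maximal modulus, with $|a|=1$ and $|a-a'|\le\delta$. Then the contours rooted at $a$ and $a'$ are within $14r$ of each other in $d_{Re}$.
\end{lemma}
\begin{proof}
Take a finite $\delta$-net of $K$ containing $a$. The open disks of radius $4\delta$ about its points have a connected union $O$ which contains $K\cup K'$. So $\ol O$ is a locally connected continuum without cut points, and its frontier $J$ is a Jordan curve. Parametrize $J$ counterclockwise, with period $2\pi$ and $J(0)=(1+4\delta)a$. We show that each contour is within $7r$ of $J$. The argument is written for $K$ and applies without change to $K'$.

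Put $t_i=2\pi i/k$ for $i\in\Zb$, with $k$ so large that each $J[t_i,t_{i+1}]$ has diameter at most $\delta$. From $J(t_i)$, draw a segment of length at most $5\delta$ through $O$ up to its first point in $K$. Make this choice periodically in $i$. Lift $J$ by $\Psi$ to a simple curve $\widehat J$ with $\widehat J(t+2\pi)=\widehat J(t)+2\pi$. The $i$-th segment lifts to a path from $\widehat J(t_i)$ to a real point $\theta_i$, where $\theta_{i+k}=\theta_i+2\pi$. These paths lie in the strip between $\widehat J$ and the real line. Hence paths $i<j$ meet whenever $\theta_i>\theta_j$.

Let $\theta_j^*=\max_{i\le j}\theta_i$. This sequence is nondecreasing, and $\theta^*_{j+k}=\theta^*_j+2\pi$. Using at most two of the lifted segments, we can join $\widehat J(t_j)$ to $\theta_j^*$ by a path whose image lies within $10\delta$ of $J(t_j)$. So $\theta_j^*$ and $\theta_{j+1}^*$ are joined by a path whose image lies within $11\delta$ of $J(t_j)$. By the connectivity assumption and Lemma~\ref{l:crosscut},
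\[
\Psi([\theta_j^*,\theta_{j+1}^*])\subset\ol D(J(t_j),2r).
\]
Thus $J|_{[0,2\pi]}$ is within $3r$ of $\Psi|_{[\theta_0^*,\theta_0^*+2\pi]}$ in $d_{Re}$.

It remains to move the starting point. Join $J(0)$ to the root by following the circle $|z|=1+4\delta$ and then the ray through the root. This path lies in $\Ext(K)$, apart from its endpoint, and stays within $10\delta$ of $J(0)$. By Lemma~\ref{l:crosscut}, the arc of the contour between $\theta_0^*$ and the root has diameter at most $4r$. Moving the starting point along this arc costs at most $4r$ in $d_{Re}$.
\end{proof}

In the coupling \eqref{e:kmt}, w.h.p.\ both $T$ and $vT_N/N^2$ lie between the times at which $W$ first reaches the radii $1-2N^{-3/4}$ and $1+2N^{-3/4}$. By the Brownian form of (R1), the piece of $W$ between these times has diameter at most $N^{-1/2}/2$ w.h.p. In view of Lemma~\ref{l:connect}, we can thus apply Lemma~\ref{l:frechet} to $W[0,T]$ and $N^{-1}\Kc_N$, with $\delta=N^{-1/2}$ and $r=(22\delta)^{1/8}$. So w.h.p.\ there is an increasing homeomorphism $h_N:[0,2\pi]\to[0,L_N]$ with
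\begin{equation}\label{e:match}
\sup_\theta|N^{-1}\sigma_N(h_N(\theta))-\Gamma(\theta)|\le CN^{-1/16}.
\end{equation}

\subsection{Identification of the speed}
For an interval $I\subset[0,2\pi]$, put
\[
M_\eps(I)=\eps^{-\alpha}\Area(\Gamma(I)^\eps),\qquad \ell_N(I)=N^{-4/3}|h_N(I)|,
\]
and write $M_\eps=M_\eps([0,2\pi])$. Let $N^{-1/20}\le\eps\le N^{-1/60}$. By \eqref{e:match} and \eqref{e:kneser}, the $\eps$-neighborhoods of $\Gamma(I)$ and $N^{-1}\sigma_N(h_N(I))$ have the same area up to a factor $1+O(N^{-1/80})$. Apply Proposition~\ref{p:arcs} with $m=\eps N$, and use \eqref{e:mass}. For each such $\eps$ we find that w.h.p.
\begin{equation}\label{e:compare}
\sup_I|M_\eps(I)-\kappa_{\eps N}\ell_N(I)|\le N^{-u}.
\end{equation}

\begin{lemma}\label{l:constant}
There is $c_*\in(0,\infty)$ such that $\kappa_m=c_*+O(m^{-u})$.
\end{lemma}
\begin{proof}
Let $m$ be large, $\eps=m^{-1/40}$, $m'\in[m,2m]$ and $t\in[1,2]$. Apply \eqref{e:compare} with $N=m'/\eps$, at the two radii $\eps$ and $t\eps$. By \eqref{e:positive}, both $M_\eps$ and $M_{t\eps}$ exceed $1/\log m$ with probability tending to $1$.

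Together with the bound on $L_N$ in \eqref{e:mass}, this first shows that $\kappa_m\ge m^{-o(1)}$. Hence $\log\kappa_m=o(\log m)$. It also shows that, with probability tending to $1$,
\[
\Delta_t(m'):=\log(\kappa_{tm'}/\kappa_{m'})=\log(M_{t\eps}/M_\eps)+O(m^{-u}).
\]
This event depends only on $W$. So we may intersect it with the same event for $m'=m$, although the couplings differ. We get $\Delta_t(m')=\Delta_t(m)+O(m^{-u})$, uniformly in $m'$ and $t$.

Summing over dyadic scales, $\Delta_t(m)=\Delta_t+O(m^{-u})$ for some number $\Delta_t$. For $t>1$ we have $\Delta_t=\lim_i i^{-1}\log\kappa_{t^i}=0$. Thus $\log\kappa_{tm}-\log\kappa_m=O(m^{-u})$ uniformly in $t\in[1,2]$. A second dyadic summation proves the lemma.
\end{proof}

\begin{proof}[Proof of \eqref{e:rate}]
By Lemma~\ref{l:constant} and \eqref{e:mass}, we may replace $\kappa_{\eps N}$ by $c_*$ in \eqref{e:compare}. Taking $N=\eps^{-40}$, we obtain for $t\in[1,2]$
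\[
\Pb\big(\sup_I|M_\eps(I)-M_{t\eps}(I)|>\eps^u\big)\le C\eps^u.
\]
So $M(I)=\lim_jM_{2^{-j}}(I)$ exists almost surely, uniformly in $I$. Moreover, for each $\eps$ we have $\sup_I|M_\eps(I)-M(I)|\le C\eps^u$ with probability at least $1-C\eps^u$. Apply the Borel--Cantelli lemma along $\eps_j=j^{-2/u}$. Since $\eps_{j+1}/\eps_j\to1$ and area is monotone, almost surely $M(I)=\Cont(\Gamma(I))$ for all $I$. Returning to \eqref{e:compare}, w.h.p.
\begin{equation}\label{e:clock}
\sup_I|M(I)-c_*\ell_N(I)|\le N^{-u}.
\end{equation}
Each $\ell_N$ is additive and continuous in the endpoints of $I$. Letting $N\to\infty$ shows that the same holds almost surely for $M$. By \eqref{e:positive}, the map $h(\theta)=M([0,\theta])$ is then an increasing homeomorphism, and $\wt\gamma=\Gamma\circ h^{-1}$. Now use $\vartheta=c_*N^{-4/3}h_N\circ h^{-1}$ in the definition of $\rho$. The two suprema are bounded by \eqref{e:clock} and \eqref{e:match}.
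\end{proof}

\section{Regularity and convergence in H\"older norm}\label{s:regularity}
\subsection{Lower bound on the length of arcs}
By \eqref{e:rate} and the uniform continuity of $\wt\gamma$, for each $\delta>0$,
\begin{equation}\label{e:tight}
\lim_{\eta\to0}\limsup_{N\to\infty}\Pb(\sigma_N\text{ has an arc of diameter $\ge\delta N$ and length}<\eta N^{4/3})=0.
\end{equation}
A Peierls argument turns this into an exponential bound.

\begin{prop}\label{p:peierls}
There are $c_2,C>0$ such that for all $N\ge2$, $\ell>0$ and $k\ge1$,
\[
\Pb(\sigma_N\text{ has an arc of diameter $\ge k\ell$ and length}<c_2k\ell^{4/3})\le C(N/\ell)^2e^{-k}.
\]
\end{prop}
\begin{proof}
The event is empty if $\ell>3N$. Since length dominates diameter, it is also empty for bounded $\ell$ once $c_2$ is small. Bounded $k$ is covered by the choice of $C$. So let $\ell\le3N$ and $k$ be large.

\emph{Step 1: bad sites.} A \emph{site} is a point $z\in\ell\Zb^2$ with $|z|\ge4\ell$. Run $S$ forever. A \emph{visit} to $z$ starts at the first integer time, after the end of the previous visit, at which $S\in D(z,4\ell)$. It ends when $S$ has moved a distance at least $10\ell$ from its starting point. Given the past, a visit is a translate of an independent copy of $S[0,T_{10\ell}]$. It stays in $D(z,15\ell)$, ends outside $D(z,6\ell)$, and surrounds $\ol D(z,3\ell)$ with conditional probability at least $c$.

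Let $\delta$ be small. The \emph{cells} of $z$ are the $O(\delta^{-2})$ closed grid squares of side $\delta\ell$ that meet $D(z,3\ell)$. They lie at distance between $\ell/2$ and $8\ell$ from the start of any visit. By \eqref{e:first} and Proposition~\ref{p:sep}, for $\ell\ge\ell_0(\delta)$ the frontier of a visit meets a given cell with conditional probability at most $C\delta^{13/20}$. Call a visit \emph{faulty} if one of the following holds:
\begin{itemize}
\item its frontier meets more than $\delta^{-7/5}$ cells;
\item its frontier meets more than a fraction $\delta^{3/5}$ of the cells met by the frontiers of the earlier visits to $z$;
\item its contour has an arc of diameter at least $\delta\ell$ and length less than $\eta\ell^{4/3}$.
\end{itemize}
By Markov's inequality, the first two events have conditional probability at most $C\delta^{1/20}$. By \eqref{e:tight}, so does the third, for a suitable $\eta=\eta(\delta)$ and all large $\ell$.

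Call $z$ \emph{bad} if none of its first $J$ visits surrounds $\ol D(z,3\ell)$, or if one of them is faulty. Visits to sites at mutual distance more than $30\ell$ are disjoint in time. Given $i$ such sites, choose for each one of the $J+1$ possible reasons for being bad, and apply the strong Markov property at the start of each visit. This shows that all $i$ sites are bad with probability at most $\eps_0^{\,i}$, where
\[
\eps_0=(1-c)^J+CJ\delta^{1/20}.
\]
We can make $\eps_0$ as small as we wish by choosing $J$ and then $\delta$.

\emph{Step 2: length near a site that is not bad.} Suppose that $z$ is not bad and that no visit to $z$ is in progress at time $T_N$. Let $A$ be an arc of $\sigma_N$ in $\ol D(z,2\ell)$ joining $\ol D(z,\ell)$ to $\partial D(z,2\ell)$. We claim that $A$ has length at least $\eta\ell^{4/3}$.

In $D(z,3\ell)$, the set $\Kc_N$ is the union of the visits completed by time $T_N$. None of these surrounds $\ol D(z,3\ell)$, so there are fewer than $J$ of them and none is faulty. A point of $A$ that belongs to one of these visits lies on the frontier of that visit. At most $J^2\delta^{-4/5}$ cells are met by two of the frontiers. The distances from $z$ to the points of these cells are covered by $J^2\delta^{-4/5}$ intervals of length $2\delta\ell$. For small $\delta$, these intervals leave a gap longer than $\delta\ell$ in $[\ell,2\ell]$.

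So $A$ has a subarc $A'$ of diameter at least $\delta\ell$, no point of which belongs to two visits. Being connected, $A'$ lies in one visit and misses the others. Near $A'$, the set $\Kc_N$ coincides with that visit. Hence $A'$ is also an arc of its contour, and has length at least $\eta\ell^{4/3}$.

\emph{Step 3: counting.} Consider the squares of side $\ell$ centered at the points of $\ell\Zb^2$. An arc of diameter at least $k\ell$ meets every square of some self-avoiding chain of $\lceil k/2\rceil$ squares, where diagonal adjacency is allowed. There are at most $C(N/\ell)^28^k$ possible chains. From each chain select, by a fixed rule, $k'\ge ck$ sites at mutual distance more than $30\ell$. At least half of them are bad with probability at most $2^{k'}\eps_0^{k'/2}$, which is at most $8^{-k}e^{-k}$ for small $\eps_0$.

Suppose that this happens for no chain. At most one selected site has a visit in progress at time $T_N$. By Step 2, the arc has length at least $(k'/2-1)\eta\ell^{4/3}\ge c_2k\ell^{4/3}$.
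\end{proof}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem~\ref{t:modulus}]
Given $h>0$ and a large $\lambda$, put $d=\lambda\varpi(h)$. Choose $k$ and $\ell$ with $k\ell=dN$ and $c_2k\ell^{4/3}=2hN^{4/3}/c_*$. Then $N/\ell\asymp(d/h)^3$ and $k\asymp d^4/h^3=\lambda^4\log(e+1/h)$. By Proposition~\ref{p:peierls},
\[
\Pb\Big(\sup_{|t-s|\le h}|\gamma_N(t)-\gamma_N(s)|\ge\lambda\varpi(h)\Big)\le C\lambda^6h^{-3/2}\big(\log(e+1/h)\big)^{3/2}(e+1/h)^{-c\lambda^4}.
\]
The sum over $h\in2^{\Zb}$ is at most $Ce^{-c\lambda^4}$. Since $\varpi(h)\le2\varpi(t)$ for $h/2<t\le h$, the bound for $\gamma_N$ follows. By \eqref{e:rate}, $\gamma_N\to\wt\gamma$ in law in the uniform norm. The bound passes to $\wt\gamma$ by lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We have already proved \eqref{e:rate}. Write $\rho=\rho(\gamma_N,\wt\gamma)$ and fix $\beta<\beta'<3/4$. By Theorem~\ref{t:modulus}, every moment of $\|\gamma_N\|_{\beta'}$, $\|\wt\gamma\|_{\beta'}$ and $\|\wt\gamma\|_{1/2}$ is bounded uniformly in $N$. Also,
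\[
\|\gamma_N-\wt\gamma\|_\infty\le\rho+\|\wt\gamma\|_{1/2}\,\rho^{1/2},\qquad
\|\gamma_N-\wt\gamma\|_\beta\le C\|\gamma_N-\wt\gamma\|_\infty^{1-\beta/\beta'}\|\gamma_N-\wt\gamma\|_{\beta'}^{\beta/\beta'}.
\]
Use these inequalities on $\{\rho\le N^{-u}\}$, and the Cauchy--Schwarz inequality on the complement. This bounds the H\"older term in \eqref{e:holder}.

Next, $\rho\le4+t_{\gamma_N}+t_{\wt\gamma}$. By \eqref{e:mass} and the bound $L_N\le CN^2$, every moment of $t_{\gamma_N}$ is at most $N^{o(1)}$. By \eqref{e:rate}, $\Pb(t_{\wt\gamma}>N^\eps)\le C_\eps N^{-u}$ for all $\eps>0$ and all $N$, so $t_{\wt\gamma}$ has all moments. The Cauchy--Schwarz inequality now bounds $\Eb[\rho^p]$ as well.

For the last assertion, suppose that $\|\gamma_N-\wt\gamma\|_{3/4}<b$. Since $\gamma_N$ is Lipschitz, $|\wt\gamma(t)-\wt\gamma(s)|\le b|t-s|^{3/4}$ whenever $|t-s|$ is small. Divide $[0,t_{\wt\gamma}]$ into $k$ equal parts and put $\eps=b(t_{\wt\gamma}/k)^{3/4}$. For large $k$, the $\eps$-neighborhood of $\wt\gamma$ is covered by $k$ disks of radius $2\eps$. Hence
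\[
0<t_{\wt\gamma}=\Cont(\wt\gamma[0,t_{\wt\gamma}])\le4\pi k\eps^{4/3}=4\pi b^{4/3}t_{\wt\gamma},
\]
and so $b\ge(4\pi)^{-3/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:measure}]
We may assume that $F\le1$ and that its scale is at least $s_0$. Apply Proposition~\ref{p:lln} to tiles of diameter $\asymp N^{1-b}$, as in \eqref{e:tiles}. A $1$-Lipschitz function varies by $O(N^{-b})$ on a rescaled tile. With \eqref{e:mass}, this gives $d_{BL}(\nu_N^F,\kappa(F)\nu_N^f)\le N^{-u}$ w.h.p. The measure $c_*\nu_N^f$ is obtained from the occupation measure of $\gamma_N$ by moving mass a distance $O(1/N)$. The latter measure is within $t_{\wt\gamma}\|\gamma_N-\wt\gamma\|_\infty+|t_{\gamma_N}-t_{\wt\gamma}|$ of $\nu$. So Theorem~\ref{t:main} gives the result, with $c_F=\kappa(F)/c_*$.
\end{proof}

\begin{rmk}\label{r:constant}
Take simple random walk, $\Pi=[-\frac12,\frac12)^2$ and $F=\mathbf 1\{0\in\fr(K)\}$. Then $f$ counts the passages of the contour through $0$, so $f\ge F$. In the proof of \eqref{e:lower}, let $\omega$ instead run from $-1$ along the real axis. Every good continuation then gives $f=2$ and $F=1$. Hence $0<\kappa(F)<1$. The constant that normalizes the number of frontier vertices, called $c_1$ in \cite{GLLLS25}, is therefore $c_*/\kappa(F)>c_*$. For the contour as defined here, the time per edge in \cite[Theorem 1.1]{GLLLS25} should be read with $c_*$ in place of $c_1$.
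\end{rmk}

\appendix
\section{Proofs of Lemma \ref{l:steer} and Proposition \ref{p:sep}}\label{a:sep}
\begin{proof}[Proof of Lemma~\ref{l:steer}]
Suppose that $K_{t+1}$ is $s$-open and that layer $t$ surrounds both disks about the tips. Then $K_t$ is $\delta$-separated. So the first claim follows from (R1).

For the second claim, take a curve from $\ol\Dc_s$ to $\infty$ that avoids $K_t$ and the disks. Stop it on first reaching modulus $e^t+2$. Continue it radially to modulus $\frac32e^t$, then the shorter way round to the negative real axis, and then along this axis to $\infty$. The new curve avoids $K_t$, the disks and $Q_{t+1}$. Each tip can be joined to $A_{t+1}$, through its disk and the annulus $\{e^t+2<|z|<e^{t+1}\}$, by a tube of width $c\delta e^t$ and length $O(e^t)$ that avoids the curve. Now apply (R4).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sep}]
\emph{Outer end.} Fix the starting points. Let $o_t$ and $g_t$ be the probabilities that $K_t$ is $s$-open and good, respectively. By Lemma~\ref{l:steer} and \eqref{e:minor},
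\[
o_{t+1}\le C(\delta)g_{t+1}+C\delta^{u_0}o_t,\qquad g_{t+1}\ge c_0g_t .
\]
Also $g_{s+1}\ge c(\delta)$, since $K_s$ is $\delta$-separated. For small $\delta$ we get $o_{t+1}/g_{t+1}\le C(\delta)+\frac12o_t/g_t$. Hence $o_t\le Cg_t$ for all $t>s$. By \eqref{e:glue},
\begin{equation}\label{e:outer}
q(s,n)\ge cq(s,t)q^*(t,n).
\end{equation}

\emph{Inner end.} Let $n\ge s+2$. Split arm $i$, started at $x_i$, at its last point $y_i$ in $\Bc_{s+1}$ before $\tau_n$. Call the two parts $\eta^i$ and $\xi^i$. We claim that the $s$-open paths from $x_i$ to $y_i$ have total weight at most $C$. We also claim that those which do not surround $\ol D(y_i,\delta e^s)$ have weight at most $C\delta^{u_0}$.

To see this, reverse the path. It cannot visit $x_i$ before leaving $D(y_i,e^s/2)$, and (R1) applied to this stage gives the factor $\delta^{u_0}$. After that, each trip from $\Bc_{s+2}$ to $\partial\Bc_{s+3}$ visits $x_i$ at most $C$ times on average, by (R2). Each trip also surrounds $\ol\Dc_s$ with probability at least $c$. Summing a geometric series proves both claims.

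Let $E$ be the total weight of the $s$-open pairs $(\xi^1,\xi^2)$. Let $E_\delta$ be the weight of those that remain $s$-open when the disks $\ol D(y_i,\delta e^s)$ are added. The claims and (R3) give
\[
q(s,n)\le CE_\delta+C\delta^{u_0}E,\qquad E\le Cq(s+2,n).
\]
Given a pair counted in $E_\delta$, take a curve from $\infty$ to $\ol\Dc_s$ avoiding the pair and the disks. Stop it on first reaching modulus $e^{s+1}-2$. Continue it radially to modulus $\frac32e^s$, then the shorter way round to the negative real axis, and then to $-e^s$. Consider the paths from a given point of $A_s$ to $y_i$ that avoid this curve and stay in
\[
Q_s\cup\{e^s<|z|<e^{s+1}-2\}\cup D(y_i,\delta e^s/2).
\]
By (R4), they have weight at least $c(\delta)$. Attaching such paths in front of $\xi^1$ and $\xi^2$ gives a good continuation from $s$, from which the last-exit decomposition recovers all the pieces. So $E_\delta\le C(\delta)q^*(s,n)$.

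By \eqref{e:minor}, $q^*(s,n)\ge c_0q^*(s+1,n)$, and clearly $q^*(n,n)=1$. For small $\delta$ we conclude that
\[
\frac{q(s,n)}{q^*(s,n)}\le C(\delta)+\frac12\,\frac{q(s+2,n)}{q^*(s+2,n)} .
\]
Hence $q\le Cq^*$. Also $q^*\le q$ and $q^*(s,s+1)\ge c_0$. With \eqref{e:outer}, this proves the first assertion.

\emph{The exponent.} Brownian intersections are stable; compare \cite{BL90,VCL16}. That is, almost surely, if two Brownian pieces over rational time intervals meet, then so do the corresponding pieces of all curves that are uniformly close enough. This is trivial when the pieces belong to one path and share a time. Otherwise, condition on the earlier piece, or on either piece if the paths are independent. Right after first hitting it, the other piece makes arbitrarily small loops around the hitting point, each closed by a genuine crossing.

For fixed $k\ge3$, the invariance principle gives
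\begin{equation}\label{e:donsker}
\wt q(k)\le\liminf_{s\to\infty}q(s,s+k)\le\limsup_{s\to\infty}q(s,s+k)\le\wt q(k-2).
\end{equation}
The first inequality holds because being $0$-open persists under small perturbations. For the last, suppose that the Brownian paths stopped at radius $e^{k-1}$ surround $\ol\Dc_1$. This fails with probability at most $\wt q(k-2)$. Their union then contains a loop outside $\Dc_1$ that winds around $0$. This loop is shadowed by a finite cyclic chain of Brownian pieces of diameter less than $1/10$, each meeting the next. By stability, the chain persists for all nearby curves, which therefore surround $\ol\Dc_0$.

By the first assertion, $\log q(s,s+jk)=\sum_{i<j}\log q(s+ik,s+(i+1)k)+O(j)$, with a constant independent of $k$. Taking $k$ large and using \eqref{e:donsker} and \eqref{e:exponents} proves the last assertion.
\end{proof}

We record one more consequence of stability. Let $q_4(s,n)$ be the maximal probability, for four walks from $\partial\Bc_s$ stopped at $\tau_n$, that the first two miss the last two. It is submultiplicative, and $\limsup_sq_4(s,s+k)\le\wt q_4(k-1)$. Since $35/12>2.9$,
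\begin{equation}\label{e:four}
q_4(s,n)\le Ce^{-2.9(n-s)}.
\end{equation}

\section{Proof of Lemma \ref{l:cover}}\label{a:cover}
By a union bound, we may fix $m\le r\le4N$ to be powers of two and take $D=D(x,r)$ for a fixed $x\in\Lb$. We may also assume that $r$ is large.

First consider a walk of a fixed number $k\le r^2$ of steps. Cut it into $h\le(r/m)^2$ blocks of $m^2$ steps and a shorter remainder. Let $X$ be the number of blocks that meet its frontier. Fix an integer $p$ and indices $0=i_0<i_1<\dots<i_p<i_{p+1}=h+1$. Put $g_l=i_{l+1}-i_l$ and $d_l=\min(g_{l-1},g_l)$. For $1\le l\le p$, let the \emph{window} of block $i_l$ consist of this block and the $\lfloor(d_l-1)/2\rfloor$ blocks on each side. The windows have independent increments. A block that meets the frontier also meets the frontier of its window.

The latter event has probability at most $N^{o(1)}d_l^{-1/3}$. Indeed, let $b=(\log N)^2$; we may assume that $d_l\ge b^5$. W.o.p.\ the block stays within distance $bm$ of its starting point. W.o.p.\ the independent forward and backward walks from this point both reach distance $m\sqrt{d_l}/b$ within the window. Now apply Proposition~\ref{p:sep} between these two radii.

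Bound $d_l^{-1/3}$ by $g_{l-1}^{-1/3}+g_l^{-1/3}$ and expand the product over $l$. Each term has the form $\prod_{l=0}^pg_l^{-a_l}$, where $a_l\le2/3$, $\sum_la_l=p/3$ and some $a_l$ is zero. Summing freely over the other $p$ gaps gives
\[
\Eb\binom Xp\le N^{o(1)}h^{2p/3}.
\]
Since $p$ is arbitrary, $X\le N^{\eps/4}(r/m)^{4/3}$ w.o.p. Each block, and the remainder, is covered by $O(b^2)$ disks of radius $m$ w.o.p. So w.o.p., for all integers $0\le i\le j\le N^3$ with $j-i\le r^2$, the frontier of $S[i,j]$ is covered by $N^{\eps/2}(r/m)^{4/3}$ disks of radius $m$.

We have $T_N\le N^3$ w.o.p. Cover the steps of $S[0,T_N]$ that meet $D$ by successive time intervals, each starting in $D(x,r+1)$ and lasting $r^2$ steps. The last one is truncated at $T_N$. Each interval is the last one with conditional probability at least $c/\log N$. So there are at most $N^{\eps/2}$ intervals w.o.p. The frontiers of the corresponding pieces cover $\fr(\Kc_N)\cap D$.\qed

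\section{Proof of Lemma \ref{l:connect}}\label{a:connect}
Let $\delta$ be small, $d=\delta^{1/4}$ and $r=\delta^{1/7}$. Rescale space by $1/N$ and write $K=N^{-1}\Kc_N$. We show that $K$ is $(\delta,r)$-connected with probability at least $1-C\delta^u$.

\emph{Near the origin.} The first trip of the walk lasts until it leaves $D(0,r/4)$. Each later trip runs from the next entrance into $D(0,r/8)$ to the next exit from $D(0,r/4)$. The expected number of trips before $T_N$ is $O(\log(1/r))$. By (R1), except with probability $C\delta^u$, every later trip that reaches $D(0,4d)$ first surrounds the origin, and so meets the first trip. Then any two points of $K\cap D(0,3d)$ are joined in $K\cap D(0,r/2)$.

\emph{Near the unit circle.} The set $K\setminus D(0,1-3d)$ is traced after the walk first leaves $D(0,1-4d)$. The walk cannot surround the disk of radius $5d$ about this exit point without leaving the unit disk. By (R1), this final piece has diameter at most $r$, except with probability $C\delta^u$.

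\emph{In the bulk.} Any other two points of $K$ at distance at most $\delta$ lie in $D(z,C\delta)$, where $z$ is one of $O(\delta^{-2})$ fixed lattice points with $d\le|z|\le1-d$. Suppose that they are not joined in $K\cap D(z,d)$. Then they belong to two maximal stretches of the walk in $D(z,d/2)$ with disjoint traces. Both stretches have a vertex in $D(z,e^s/N)$, where $e^s\asymp\delta N$. From the first such vertex of each stretch, follow the walk backward until it leaves $D(z,d/8)$, and forward until it leaves $D(z,d/4)$.

By (R3) and \eqref{e:four}, the possible pairs of disjoint pieces have total weight at most $C(\delta/d)^{2.9}$. By (R2), the paths from $0$ to the first piece have weight $O(\log(1/\delta))$, and so do the paths from the first piece to the second. The paths after the second piece have weight $1$. Summing over $z$ bounds the probability by
\[
C\delta^{-2}(\delta/d)^{2.9}\log^2(1/\delta)=C\delta^{0.175}\log^2(1/\delta).
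\]

\emph{Brownian motion.} Fix $\delta$. By the Skorokhod representation, we may assume that $N^{-1}\Kc_N\to W[0,T]$ almost surely in the Hausdorff metric, along the integers. With probability at least $1-C\delta^u$, infinitely many of these sets are $(2\delta,(2\delta)^{1/7})$-connected. Then any two points of $W[0,T]$ at distance at most $\delta$ lie in a subcontinuum of diameter at most $(2\delta)^{1/7}<\delta^{1/8}$. Since $W[0,T]$ is locally path connected, they are joined by a path in $W[0,T]$ within any neighborhood of this continuum.\qed

\end{document}
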